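\documentclass{amsart}

\usepackage{enumerate}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\U}{\operatorname{U}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\jac}[2]{\left(\frac{#1}{#2}\right)}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{PWconj}{The Petersen-Wilhelm Conjecture}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}

\title[Submersions and foliations of Eschenburg and Bazaikin spaces]{Submersions and Riemannian foliations of Eschenburg and Bazaikin spaces}
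\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C12, 55R10, 57R19}

\begin{document}

\begin{abstract}
We study submersions and Riemannian foliations, of every codimension, on closed manifolds homotopy equivalent to an Eschenburg or a Bazaikin space. For each of these homotopy types we find all the codimensions of Riemannian foliations. For each Eschenburg homotopy type we also find all the dimensions of bases of submersions; the answer depends on a Jacobi symbol and on a cubic residue. In the Bazaikin case, every nontrivial submersion has a homotopy $\CP^4$ as base and a homotopy $\RP^5$ as fiber. Infinitely many positively curved Eschenburg spaces, and almost all positively curved Bazaikin spaces, admit no nontrivial submersion at all.
\end{abstract}

\maketitle

\section{Introduction}

Riemannian submersions do not decrease the curvature of horizontal planes, and they have long been the main source of positively curved manifolds. It is therefore natural to ask which submersions a given positively curved manifold can carry. Much of the work on this question was prompted by the following statement.

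\begin{PWconj}
The fiber of a nontrivial Riemannian submersion from a closed, positively curved manifold has smaller dimension than the base.
\end{PWconj}

Amann and Kennard \cite{AK} verified it, by rational methods, for the classical examples outside the two infinite families of Eschenburg \cite{Esc} and Bazaikin \cite{Baz}. Gonz\'alez-\'Alvaro and Radeschi \cite{GR} treated these families. They proved that a closed manifold homotopy equivalent to an Eschenburg space (resp.\ a Bazaikin space) has no submersion onto a manifold of positive dimension at most $3$ (resp.\ at most $7$). The conjecture itself has recently been disproved on $\sph^2\times\sph^2$ \cite{CGS,LP}. For the two families, however, the bounds of \cite{GR} are to our knowledge still the best available.

In this paper we extend those bounds from submersions to arbitrary Riemannian foliations, and we treat the whole range of dimensions. We first fix the notation, writing $\sigma_i$ for the elementary symmetric polynomials.

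\begin{itemize}
\item Let $k,l\in\ZZ^3$ with $\sigma_1(k)=\sigma_1(l)$. If the circle action $z\cdot g=\diag(z^{k_i})\,g\,\diag(z^{l_i})^{-1}$ on $\SU(3)$ is free, its quotient is the \emph{Eschenburg space} $E_{k,l}$. After adding a constant to the six parameters, we always assume that $4$ divides $\sigma_1(k)$. We set
\[
r=\sigma_2(k)-\sigma_2(l),\qquad s=\sigma_3(k)-\sigma_3(l).
\]
The space with $k=(1,-1,0)$ and $l=0$ is denoted by $W_{1,-1}$.
\item Let $q\in\ZZ^6$ have odd entries and $\sigma_1(q)=0$. If $S^1/\{\pm1\}$ acts freely on $\SU(6)/\Sp(3)$ through $\diag(z^{q_i})$, the quotient is the \emph{Bazaikin space} $B_q$. We set
\[
r=\frac{\sigma_3(q)}8,\qquad s=\prod_{i=1}^5\frac{q_i+q_6}{2}.
\]
\end{itemize}

In both cases $r$ is odd and prime to $s$. We make no curvature assumption on the parameters. We call an Eschenburg space \emph{obstructed} if
\[
|r|\equiv1\pmod 4,\qquad s\equiv0\pmod 4,\qquad \jac{s}{|r|}=-1,
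\]
where the last expression is the Jacobi symbol. A foliation or submersion is \emph{nontrivial} if its leaves have positive dimension and codimension, and a foliation is \emph{Riemannian} if it is so for some metric.

\begin{maintheorem}\label{T:E}
Let $E$ be an Eschenburg space and let $0<d<7$.
\begin{enumerate}
\item Some closed manifold homotopy equivalent to $E$ has a Riemannian foliation of codimension $d$ if and only if $d\in\{4,6\}$, or $d=5$ and $E\simeq W_{1,-1}$.
\item Some closed manifold homotopy equivalent to $E$ has a submersion onto a $d$-manifold if and only if one of the following holds:
\begin{itemize}
\item $d=4$, $E$ is not obstructed, and $s$ is a cube modulo $r$;
\item $d=5$ and $E\simeq W_{1,-1}$;
\item $d=6$ and $E$ is not obstructed.
\end{itemize}
\end{enumerate}
\end{maintheorem}

\begin{maintheorem}\label{T:B}
Let $M$ be a closed manifold homotopy equivalent to a Bazaikin space $B_q$.
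\begin{enumerate}
\item Every nontrivial Riemannian foliation of $M$ has codimension $8$ or $12$. Both codimensions occur on $B_q$.
\item If $M$ has a nontrivial submersion with connected fibers, then the base is homotopy equivalent to $\CP^4$, the fiber is homotopy equivalent to $\RP^5$, and $s\equiv\pm32\pmod r$.
\end{enumerate}
\end{maintheorem}

Say that a space \emph{fibers up to homotopy} if some closed manifold homotopy equivalent to it has a nontrivial submersion.

\begin{maincorollary}\label{C}\leavevmode
\begin{enumerate}
\item An Eschenburg space fibers up to homotopy if and only if it is not obstructed. The positively curved spaces with $k=(4,n,-n-4)$ and $l=(2,-2,0)$, where $n=7,13,19,\dots$, are all obstructed.
\item The positively curved space $B_q$ with $q=(1,1,1,1,2n-1,-2n-3)$, $n\geq1$, fibers up to homotopy if and only if $n\leq2$.
\item Among the parameters $q$ of positively curved Bazaikin spaces with $|q|\leq R$, the proportion for which $B_q$ fibers up to homotopy tends to $0$ as $R\to\infty$.
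\end{enumerate}
\end{maincorollary}

The bounds of \cite{GR} are attained by the homogeneous members of the two families, which fiber over $\CP^2$ and $\CP^4$. Our results show that these bounds are sharp for every member when one allows foliations, but not when one asks for submersions. One point is left open: the congruence in Theorem \ref{T:B} is only shown to be necessary, and we do not decide which of the spaces satisfying it fiber up to homotopy.

We mention the other work closest to ours. Riemannian foliations of homotopy spheres were studied by Ghys \cite{Gh} and Lytchak-Wilking \cite{LW}, and those of the other rank one symmetric spaces in \cite{RSW}. Florit and Ziller \cite{FZ} describe orbifold fibrations of Eschenburg and Bazaikin spaces, and our examples of foliations are of this kind. Escher and Ziller \cite{EZ} found particular Eschenburg spaces that are diffeomorphic to bundles over $\CP^2$. Reiser \cite{Re} determined which spin manifolds with the cohomology ring of $\sph^2\times\sph^5$ have a free circle action, which overlaps with our case $|r|=1$, $d=6$.

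As in \cite{GR}, we begin with rational homotopy theory and then lift to circle bundles. Torsion in the fiber is controlled by a theorem of Weingram. In dimension $7$, the obstruction comes from the index theorem on the base together with quadratic reciprocity, and the examples come from Dirichlet's theorem on primes.

Section \ref{S:prelim} contains the arguments common to both families. Theorem \ref{T:E} is proved in Section \ref{S:E}, and Theorem \ref{T:B} and Corollary \ref{C} in Section \ref{S:B}.

\section{Basics on foliations and circle bundles}\label{S:prelim}

Throughout, $M$ is a closed smooth manifold homotopy equivalent to an Eschenburg or a Bazaikin space, and $(a,b)=(2,3)$ or $(3,5)$ accordingly. Thus $\dim M=2a+2b-3$. Coefficients are integral unless indicated.

\subsection{The topology of $M$}\label{SS:top}
We recall some facts from \cite{Esc,FZ2}. Let $u$ generate $H^2(M)\cong\ZZ$, and let $P\to M$ be the circle bundle with Euler class $u$. Then $P$ is homotopy equivalent to $\SU(3)$ or $\SU(6)/\Sp(3)$. It is $(2a-2)$-connected, and $H^*(P)=\Lambda(x_{2a-1},x_{2b-1})$. In the fibration $P\to M\to\CP^\infty$, the two generators transgress to $\pm ru^a$ and to $\pm su^b$ modulo $r$. In particular $H^{2a}(M)\cong\ZZ_{|r|}$ and $H^{2a-1}(M)=0$.

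In the Eschenburg case, $\pi_4(P)=0$ and $\Sq^2x_3=x_5$.

In the Bazaikin case, $\SU(6)/\Sp(3)=\SU(5)/\Sp(2)$ is an $\sph^5$-bundle over $\sph^9$. The projection is equivariant for the circle action on $\sph^9$ with weights $(q_i+q_6)/2$, which explains our formula for $s$. One has $\pi_8(P)=0$. Hence the $9$-cell of $P$ is attached by a generator of $\pi_8(\sph^5)=\ZZ_{24}$, and $\Sq^4x_5=x_9$. Finally $H^4(M)=\ZZ u^2$ and
\begin{equation}\label{E:p1}
p_1(M)=p\,u^2,\qquad p\equiv7\pmod8 .
\end{equation}
Indeed, this holds for $B_q$, and $p_1$ modulo $24$ is a homotopy invariant \cite[Section 3]{FZ2}.

\subsection{Riemannian foliations}
By a theorem of Ghys \cite{Gh} (see also \cite[Theorem B]{CT}), a Riemannian foliation of a closed simply connected manifold can be approximated by Riemannian foliations with closed leaves. To find the possible codimensions, we may therefore assume that the leaves are closed.

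Let $0<d<\dim M$ be the codimension and $F$ the generic leaf. All leaves are orientable, and each is the quotient of $F$ by a free action of its holonomy group. The leaf space is a closed oriented orbifold. Its oriented frame bundle $Fr$ is a closed parallelizable manifold with an almost free $\SO(d)$-action. Put $X=Fr\times_{\SO(d)}E\SO(d)$. By a construction of Haefliger (see \cite[Section 2]{LW}), after replacing $M$ with a homotopy equivalent space we have a fiber bundle
\[
F\to M\stackrel{\pi}{\to}X.
\]
The space $X$ is simply connected and has the rational cohomology of the leaf space.

The components of the fibers of a submersion form a Riemannian foliation without holonomy. For such a foliation we take $X$ to be the leaf space itself, which is a closed simply connected $d$-manifold.

\subsection{Rational restrictions}

\begin{proposition}\label{P:rat}
One of the following holds.
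\begin{enumerate}[(i)]
\item $d=2a-2$, $X$ is a rational $\CP^{a-1}$, and $\pi^*\neq0$ on $H^2(X)$.
\item $d=2b-2$ and $X$ is a rational $\CP^{b-1}$.
\item $d=2b-1$, $X$ is a rational sphere, and $F$ is a rational $\CP^{a-1}$.
\item $d=\dim M-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \cite[Proposition 1]{GR}, $F$ is nilpotent with abelian fundamental group, and $F$ and $X$ are rationally elliptic. (Of $X$, the proof given there uses only that it is simply connected with finite dimensional rational cohomology.) The top degree of the rational cohomology of an elliptic space is
\[
\sum_{i\text{ odd}}i\dim(\pi_i\otimes\QQ)-\sum_{i\text{ even}}(i-1)\dim(\pi_i\otimes\QQ),
\]
see \cite{Ha}. Let $\rho_i$ be the rank of the boundary map $\pi_{i+1}(X)\to\pi_i(F)$. The exact homotopy sequence gives $0=d+\dim F-\dim M=2\sum_{i\text{ even}}\rho_i$. Hence $\pi$ is surjective on odd rational homotopy groups. So the minimal model of $X$ has at most one odd generator in each of the degrees $2a-1$ and $2b-1$, and no others.

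By \cite{FH}, this model has at most as many even generators as odd ones, and a generator of degree $2e$ forces one of degree $2ce-1$ with $c\geq2$. As $a$ and $b$ are primes, all even generators have degree $2$. If both odd generators occur, the dimension formula and $d<\dim M$ give (iv). Otherwise $X$ is rationally one of $\sph^{2a-1}$, $\CP^{a-1}$, $\sph^{2b-1}$, $\CP^{b-1}$.

Since $H^{2a-1}(M)=0$, every map from $M$ to a simply connected rational $(2a-1)$-sphere vanishes on $\pi_{2a-1}\otimes\QQ$. This excludes $\sph^{2a-1}$. It also shows that $\pi^*\neq0$ in (i), since otherwise $\pi$ would lift to a nontrivial circle bundle over $X$. The statement about $F$ in (iii) follows from the homotopy sequence.
\end{proof}

\subsection{Lifting to circle bundles}
In cases (i) and (ii), choose a generator $x$ of $H^2(X)\cong\ZZ$ with $\pi^*x=mu$ and $m\geq0$. Let $X'\to X$ be the circle bundle with Euler class $x$. Then $X'$ is a simply connected rational sphere. If $m>0$, the pullback of $X'$ to $M$ is $P/\ZZ_m$, and we obtain a bundle
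\[
F'\to P\to X',\qquad F=F'/\ZZ_m,
\]
whose projection is equivariant with respect to $z\mapsto z^m$. The group $\Pi=\pi_1(F')\cong\pi_2(X')$ is finite abelian, and the universal cover $\tilde F$ of $F'$ is a rational sphere.

We shall use Weingram's theorem \cite{We}: \emph{if $i>0$ is even and $G$ is a finitely generated abelian group, then no essential map $\Omega\sph^{i+1}\to K(G,i)$ factors up to homotopy through a finite complex.}

\begin{lemma}\label{L:lift}
Suppose that $m>0$.
\begin{enumerate}[a.]
\item If $2\leq i\leq2a-2$, every $\gamma\in\pi_i(\tilde F)$ is the boundary of the generator of $\pi_{i+1}(\sph^{i+1})$ in some $\tilde F$-bundle over $\sph^{i+1}$. If moreover $i$ is even, the Hurewicz image of $\gamma$ vanishes. In particular, $\tilde F$ is $2$-connected.
\item If $X$ is a $(2b-2)$-manifold and $X'$, $F'$ are homotopy spheres, then $s\equiv\pm m^b\pmod r$.
\end{enumerate}
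\end{lemma}

\begin{proof}
a. As $\pi_i(P)=0$, the class $\gamma$ is the boundary of a map $\sph^{i+1}\to X'$. Pull $P$ back by this map and pass to the universal cover of the total space. This gives the required bundle. Its connecting map $\Omega\sph^{i+1}\to\tilde F$ extends $\gamma$. For even $i$, apply Weingram's theorem to the composition with the canonical map $\tilde F\to K(H_i(\tilde F),i)$.

b. The generator of $H^{2b-1}(X')$ pulls back to $\pm x_{2b-1}$. In $X'\to X\to\CP^\infty$ it transgresses to a generator, because $H^{2b}(X)=0$. The claim follows by naturality, since $\pi$ covers the self-map of $\CP^\infty$ given by $u\mapsto mu$.
\end{proof}

If $\pi_3(X')=\pi_4(X')=0$, Whitehead's exact sequence \cite{Wh} gives
\begin{equation}\label{E:gamma}
H_3(X')=0,\qquad H_4(X')\cong\Gamma(\Pi).
\end{equation}
The functor $\Gamma$ takes finite groups to finite groups, and $\Gamma(\ZZ_n)$ is $\ZZ_n$ for odd $n$ and $\ZZ_{2n}$ for even $n$.

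\section{Foliations and submersions in dimension 7}\label{S:E}

In this section $M\simeq E=E_{k,l}$. By Proposition \ref{P:rat}, $d\in\{2,4,5,6\}$. These values are treated in Propositions \ref{P:25}, \ref{P:6} and \ref{P:4}.

\begin{proposition}\label{P:25}
$M$ has no Riemannian foliation of codimension $2$. If it has one of codimension $5$, then $M\simeq W_{1,-1}$.
\end{proposition}

\begin{proof}
Let $d=2$. A closed $2$-orbifold with trivial orbifold fundamental group is a weighted projective line $\sph^3/S^1$, so $X'\simeq\sph^3$. Then $F'$ is simply connected, and by Lemma \ref{L:lift} it is a homotopy $5$-sphere. Thus $\pi_4(P)=0$ surjects onto $\pi_4(\sph^3)=\ZZ_2$, which is absurd.

Let $d=5$. Then $F=\sph^2$, and there is no holonomy because all leaves are orientable. As $\operatorname{Diff}^+(\sph^2)\simeq\SO(3)$, the manifold $M$ is the sphere bundle of an oriented rank $3$ bundle $V$ over the closed $5$-manifold $X$. The vertical Euler class is a multiple of $u$ and takes the value $2$ on $F$. Hence $\pi_2(X)$, which is cyclic of order $|\langle u,[F]\rangle|$, has order $1$ or $2$. In the first case $X\simeq\sph^5$. Since $\pi_4(M)=0$, the bundle is the only nontrivial one, namely $W_{1,-1}\to\SU(3)/\SU(2)$.

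In the second case $X=\SU(3)/\SO(3)\simeq\sph^2\cup_2e^3\cup e^5$ by \cite{Ba}. The frame bundle of $V$ is $P$, so $w_2(V)\neq0$. Let $V_0$ be associated with $\SU(3)\to X$; its sphere bundle is $\SU(3)/\SO(2)=W_{1,-1}$. The bundles $V$ and $V_0$ agree on the $3$-skeleton, and so differ by an element of $\pi_5(B\SO(3))$ on the top cell. Since $\pi_4(\SU(3))=0$, this element is $\gamma^*V_0$ for some $\gamma:\sph^5\to X$.

We can arrange that $\deg\gamma=0$. Indeed, $\Sq^2$ is nonzero on $H^3(X,\ZZ_2)$, so the top cell is stably attached by a generator of $\pi_4^s(\sph^2\cup_2e^3)=\ZZ_4$. Thus $4$ divides $\deg\gamma$. On the other hand, the generator of $\pi_5(\SU(3))$ is twice a generator in homology. So is the fiber $\SO(3)\subset\SU(3)$, since its inclusion is multiplication by $4$ on $\pi_3$. Hence the generator of $\pi_5(\SU(3))$ projects to a map $\sph^5\to X$ of degree $\pm4$ along which $V_0$ is trivial, and we subtract a multiple of it from $\gamma$.

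Now $X\to X\vee\sph^5\xrightarrow{(\mathrm{id},\gamma)}X$ is a homotopy equivalence that pulls $V_0$ back to $V$. Therefore $M\simeq W_{1,-1}$.
\end{proof}

\subsection{Recognizing the homotopy type}
Eschenburg spaces were classified up to homotopy by Kruggel \cite{Kr} and Milgram \cite{Mi}. We need a criterion of the same nature that can be checked on our bundles, and we prove it directly.

Call a closed simply connected $7$-manifold $N$ \emph{admissible} if $H^2(N)=\ZZ u$, the group $H^4(N)$ is finite, and the circle bundle $P_N$ with Euler class $u$ has cohomology $\Lambda(x_3,x_5)$ with $\Sq^2x_3=x_5$. We regard the classifying map $N\to\CP^3\subset\CP^4$ as an inclusion, using mapping cylinders. Let $L$ be the line bundle with $c_1(L)=u$.

By the relative Serre spectral sequence of $N\to\CP^\infty$, the group $H^*(\CP^4,N)$ is free, with a basis
\[
\alpha\in H^4,\qquad u\alpha,\ \beta\in H^6,\qquad u^2\alpha,\ u\beta\in H^8.
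\]
Here $\alpha,\beta$ are any classes that restrict over a point to the coboundaries of $\pm x_3,\pm x_5$. Consequently every cohomology class is the leading term of the Chern character of some $\xi\in K(\CP^4,N)$. For all $\xi$ we have $c_1(\xi)=0$ and $c_3(\xi)\equiv\Sq^2c_2(\xi)\pmod 2$. We also have the following standard rules (see \cite{Ad} for the last assertion).
\begin{enumerate}[(R1)]
\item Adding elements with leading term in $H^8$ changes $c_4(\xi)$ by an arbitrary element of $6H^8$.
\item Adding an element with leading term $\gamma\in H^6$ changes $c_3(\xi)$ by $2\gamma$, and changes $c_4(\xi)$ modulo $2$ by $\Sq^2\gamma$.
\end{enumerate}
Since $\Sq^2x_3=x_5$, there is a $\xi$ for which we can take $\alpha=c_2(\xi)$ and $\beta=c_3(\xi)$. We call such a class \emph{adapted}. The signs of $\alpha$ and $\beta$ can be changed independently. We say that $\xi$ has \emph{type} $(r,t,\lambda,\mu)$ if $\alpha,\beta$ map to $ru^2,tu^3$ in $H^*(\CP^4)$ and
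\[
c_4(\xi)=-\lambda u\beta-\mu u^2\alpha .
\]
The integer $t$ is even because $\Sq^2u^2=0$, and it is prime to $r$ because $H^6(N)=0$. We have
\begin{equation}\label{E:ch}
\ch\xi=-\alpha+\tfrac12\beta+\tfrac1{12}\big((r+2\mu)u^2\alpha+2\lambda u\beta\big).
\end{equation}
It follows that $-\xi$ has type $(-r,-t,\lambda,\mu+r)$, and that $\xi\otimes L$ has type $(r,t-2r,\lambda+3,\mu+2\lambda+3)$.

Every element of $K(\CP^4)$ is an integral combination of powers of $L$. So the power sums of its Chern roots satisfy $P_4-6P_3+11P_2-6P_1\equiv0\pmod{24}$; this is Schwarzenberger's condition. For the image of $\xi$ it reads $2(\lambda t+\mu r)+r^2+r+3t\equiv0\pmod{12}$, that is,
\begin{equation}\label{E:Sch}
\mu\equiv\tfrac12(r+1+t)\pmod2,\qquad\lambda t+\mu r\equiv r^2+r\pmod3 .
\end{equation}
In particular, if $3$ divides $r$ then it divides $\lambda$.

We claim that
\[
\omega(N)=\lambda+t/2\in\ZZ_2
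\]
does not depend on $\xi$. Up to sign, two adapted classes differ as in (R2), with $\gamma=i\beta+ju\alpha$. Since $\Sq^2\beta=\Sq^2\Sq^2\alpha=0$ and $\Sq^2(u\alpha)=u^2\alpha+u\beta$, both $\lambda$ and $t/2$ change by $j$ modulo $2$. This proves the claim. The sign of $u$ is also irrelevant, so $\omega$ is a homotopy invariant.

We shall produce adapted classes by gluing. Let $D=\CP^4\cup_N\CP^4$ and let $f:D\to\CP^4$ be the folding map. We identify the groups of the pair $(\CP^4,N)$ with the kernels of restriction from $D$ to the second copy. Two virtual bundles $A,A'$ on $\CP^4$, with a stable isomorphism over $N$, define a virtual bundle $G$ on $D$ and a class $\xi=G-f^*A'$. Then
\begin{equation}\label{E:glue}
c(G)-f^*c(A')=c(A')\,(c(\xi)-1).
\end{equation}

For example, $E$ is homotopy equivalent to the bundle over $\CP^\infty$ of determinant preserving isometries between $A=\bigoplus L^{k_i}$ and $A'=\bigoplus L^{l_i}$. The tautological isometry gives a bundle $G$ of rank $3$. Its classes $c_2,c_3$ restrict to generators on the suspension of the fiber $\SU(3)$, so $\xi$ is adapted. By \eqref{E:glue} and $c_4(G)=0$, its type is
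\begin{equation}\label{E:type}
\big(r,\ s-\sigma_1(k)r,\ \sigma_1(k),\ \sigma_2(l)\big).
\end{equation}
As $4$ divides $\sigma_1(k)$, we see that $s$ is even and $\omega(E)=s/2$.

\begin{lemma}\label{L:rec}
Let $r,s$ be the invariants of $E$. Suppose that $N$ is admissible, that $\omega(N)=\omega(E)$, and that $N$ has an adapted class of type $(r,t,\lambda,\mu)$ with $t\equiv s\pmod r$. Suppose also that $\lambda\equiv\sigma_1(k)\pmod3$ if $3\nmid r$, and that $\mu\equiv0\pmod 3$ if $3\mid r$. Then $N\simeq E$.
\end{lemma}

\begin{proof}
Tensoring $\xi$ with a power of $L$ preserves the hypotheses, so we may assume that $t=s-\sigma_1(k)r$. The equality of the invariants $\omega$, together with \eqref{E:Sch} when $3\mid r$, then gives $\lambda\equiv\sigma_1(k)\pmod6$. By \eqref{E:Sch}, $\mu\equiv\sigma_2(l)$ modulo $2$, and also modulo $3$ if $3\nmid r$.

If $3\mid r$, then modulo $3$ the triples $k,l$ have sum zero, equal $\sigma_2$ and different $\sigma_3$. A triple with sum zero modulo $3$ is constant or a permutation of $(0,1,2)$. Hence both triples are constant, and $\sigma_2(l)\equiv0\equiv\mu\pmod 3$.

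By (R1) we may now assume that $\xi$ has type \eqref{E:type}. Its image in $K(\CP^4)$ is then $A-A'$, as the Chern classes agree. Moreover $G=\xi+f^*A'$ has $c_4(G)=0$. Since $D$ has dimension $8$, the class $G$ is represented by a bundle of rank $3$. On the two copies of $\CP^3$, where rank $3$ is stable, this bundle is isomorphic to $A$ and to $A'$.

We obtain an isometry $A\cong A'$ over $N$, which can be taken determinant preserving as $H^1(N)=0$. It defines a map $N\to E$ over $\CP^\infty$, and by \eqref{E:glue} this map matches the classes $\alpha,\beta$ of the two spaces. The induced map $P_N\to\SU(3)$ is thus a cohomology isomorphism, and $N\simeq E$.
\end{proof}

Exchanging $k$ and $l$ gives a diffeomorphic space and changes the signs of $r$ and $s$. In the existence proofs below we may therefore assume that
\begin{equation}\label{E:sign}
r\equiv1+s\pmod4,\quad\text{that is,}\quad\omega(E)=(r-1)/2 .
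\end{equation}

\begin{lemma}\label{L:prime}
Suppose that $E$ is not obstructed and satisfies \eqref{E:sign}. Let $m_0$ be prime to $3r$, with $\jac{m_0}{|r|}=\jac{s}{|r|}$. Then there is an integer $m\equiv m_0\pmod{3r}$ such that $|m|$ is an odd prime and $r$ is a square modulo $m$.
\end{lemma}

\begin{proof}
By Dirichlet's theorem we may prescribe the sign of $m$ and its odd class modulo $4$. If $r\equiv3\pmod4$, take $m>0$. Then $\jac rm=\jac{-1}m\jac m{|r|}$, and we choose $m$ modulo $4$ to make this $1$. If $r\equiv1\pmod4$, then $\jac r{|m|}=\jac{|m|}{|r|}$. For $r<0$ we have $\jac{-1}{|r|}=-1$, and we choose the sign of $m$. For $r>0$ the symbol equals $\jac sr$, which is $1$ because $4\mid s$ and $E$ is not obstructed.
\end{proof}

\subsection{Bases of dimension 6}
Let $X$ be a closed simply connected spin $6$-manifold with $H^3(X)=0$ and $H^2(X)=\ZZ x\oplus\ZZ y$. Identify $H^6(X)$ with $\ZZ$, put $n_i=x^{3-i}y^i$, and assume that
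\begin{equation}\label{E:parity}
(n_0,n_1,n_2,n_3)\equiv(0,1,1,0)\pmod2 .
\end{equation}
Let $N\to X$ be the circle bundle with Euler class $y$, and let $u$ be the pullback of $x$. Define
\[
r=n_2^2-n_1n_3,\qquad v=(n_1n_2-n_0n_3)x+(n_0n_2-n_1^2)y,\qquad e=x^2v .
\]
Then $H^4(N)=H^4(X)/yH^2(X)$ has order $|r|$, and a direct computation gives
\begin{equation}\label{E:e}
yv=rx^2,\qquad e=-n_1^3+2n_0n_1n_2-n_0^2n_3,\qquad n_1e=n_0^2r-(n_0n_2-n_1^2)^2 .
\end{equation}

\begin{lemma}\label{L:index}
If $N$ is admissible, then $\omega(N)=(r-1)/2$. Moreover, $N$ has an adapted class of type $(r,t,\lambda,\mu)$ with $te\equiv-1\pmod r$ and
\[
\lambda\equiv-r(rn_1+e+v^3)\pmod3 .
\]
If $3\mid r$, this class also satisfies $\mu e\equiv-v^3\pmod3$.
\end{lemma}

\begin{proof}
Take an adapted class $\xi$ whose type begins with $r$. Let $W$ be the disc bundle of $N\to X$ and $U$ its Thom class. The class $x$ defines a map $(W,N)\to(\CP^4,N)$. It pulls $\alpha$ back to $Uv$, and $\beta$ back to a class $Uw$ with $yw=tn_0$. Put $h=xw$. The class $ru\beta-tu^2\alpha$ generates the kernel of $H^8(\CP^4,N)\to H^8(\CP^4)$, so it is the coboundary of a generator of $H^7(N)$. Hence $rh-te=\pm1$. We choose the sign of $\beta$ so that $rh-te=1$.

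By the Thom isomorphism in $K$-theory and \eqref{E:ch}, there is a $\zeta\in K(X)$ with
\[
\ch\zeta=\Big(-v+\frac w2+\frac{(r+2\mu)e+2\lambda h}{12}\Big)\Big(1-\frac y2+\frac{y^2}{12}\Big).
\]
Adding the line bundle with Chern class $v$ removes the term of degree $2$. As $X$ is spin, the index theorem then shows that $\ch_3\zeta+v^3/6$ is an integer. Since $vy^2=rn_1$ and $4\mid tn_0$, this means that
\[
(r+2\mu)e+2\lambda h-rn_1+2v^3\equiv0\pmod{12}.
\]

By \eqref{E:parity}, $v^3$ is even and $e\equiv-n_1\pmod4$. Also $h$ is odd. Reduction modulo $4$ therefore shows that $\lambda+\mu$ is odd, and \eqref{E:Sch} gives $\omega(N)=(r-1)/2$. Reduction modulo $3$ gives $\lambda h+\mu e\equiv r(e-n_1)-v^3$. If $3\mid r$, this is the last assertion. In general, multiplying it by $r$ and subtracting $e$ times the second congruence in \eqref{E:Sch} gives the formula for $\lambda$.
\end{proof}

\begin{proposition}\label{P:6}
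Some closed manifold homotopy equivalent to $E$ has a submersion onto a $6$-manifold if and only if $E$ is not obstructed.
\end{proposition}

\begin{proof}
Suppose that $M\to X$ is such a submersion, with connected fibers. It is a principal circle bundle, and $P\to X$ is a principal $T^2$-bundle. Choose a basis $x,y$ of $H^2(X)$ such that $y$ is the Euler class of $M$ and $x$ pulls back to $u$. In $P\to X\to BT^2$, the class $x_3$ transgresses to a quadratic form $\phi(x,y)$ with $\phi(1,0)=\pm r$. Hence $H^3(X)=0$, and $H^4(X)$ is generated by products.

As $H^5(X,\ZZ_2)=0$, the class $x_5=\Sq^2x_3$ has nonzero transgression modulo $2$. Thus, modulo $2$, the form $\phi$ does not divide $\Sq^2\phi$, and so it is not a product of linear forms. This leaves $\phi\equiv x^2+xy+y^2$. The vanishing of $x\phi$, $y\phi$ and $\Sq^2\phi=x^2y+xy^2$ in $H^6(X,\ZZ_2)$, together with the fact that $|H^4(M)|$ is odd, gives \eqref{E:parity}. Also $\Sq^2$ vanishes on the generators $x^2,y^2$ of $H^4(X,\ZZ_2)$, so $X$ is spin.

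We may thus apply Lemma \ref{L:index}, after exchanging $k$ and $l$ if necessary to match the sign of $r$. Assume that $E$ is obstructed. Then $\omega(E)=0$, so $r\equiv1\equiv|r|\pmod 4$ and $r>0$. By \eqref{E:e}, $-e$ is the value at $(n_1,-n_0)$ of the binary form with coefficients $(n_1,2n_2,n_3)$, whose discriminant is $4r$. So $-e=g^2e'$, where $e'$ is primitively represented by this form, and $r$ is a square modulo $e'$. Since $e$ is prime to $2r$, reciprocity gives $\jac er=\jac r{|e'|}=1$. But $te\equiv-1$ and $t\equiv\pm s\pmod r$. Hence $\jac sr=1$, a contradiction.

Conversely, let $E$ be unobstructed and assume \eqref{E:sign}. By Lemma \ref{L:prime} and the Chinese remainder theorem, we can choose in turn:
\begin{itemize}
\item $n_1\equiv s\pmod r$, prime to $6$, such that $r$ is a square modulo $n_1$;
\item an odd $n_2\equiv3\pmod r$ with $n_2^2\equiv r\pmod{n_1}$, and $n_3=(n_2^2-r)/n_1$;
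\item an even $n_0$ with $3n_0\equiv n_1^2-1\pmod r$.
\end{itemize}
If $3\nmid r$, we also take $3\mid n_0$, and we are free to prescribe $n_1\not\equiv0$ and $n_2$ modulo $3$.

Condition \eqref{E:parity} holds. It implies that $z^2z'\equiv zz'^2\pmod2$ for all $z,z'$ in $\ZZ x\oplus\ZZ y$, and hence that $z\mapsto4z^3$ is linear modulo $24$. By Wall's theorem \cite{Wa}, such a cubic form is realized by a closed simply connected spin $6$-manifold $X$ with $H^3(X)=0$.

The corresponding $N$ is admissible. Indeed, $n_0n_2-n_1^2\equiv-1\pmod r$, so by \eqref{E:e} the class $u^2$ has order $|r|$ and generates $H^4(N)$. The Gysin sequence and duality give $H^*(P_N)=\Lambda(x_3,x_5)$. By \eqref{E:parity}, $x_3$ transgresses modulo $2$ to $x^2+xy+y^2$ in $H^4(BT^2,\ZZ_2)$. This form does not divide its image under $\Sq^2$, so $\Sq^2x_3\neq0$.

Now apply Lemma \ref{L:index}. It gives $\omega(N)=\omega(E)$. By \eqref{E:e} we have $se\equiv-1$, hence $t\equiv s\pmod r$. If $3\mid r$, then $3$ divides $n_2$, $n_3$ and therefore $v^3$, so $3\mid\mu$. If $3\nmid r$, then modulo $3$ we have $e\equiv-n_1$ and $v^3\equiv-n_3\equiv n_1(r-n_2^2)$. Thus
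\[
\lambda\equiv rn_1(r+1+n_2^2)\pmod 3,
\]
which takes all three values as $n_1,n_2$ vary. By Lemma \ref{L:rec}, $N\simeq E$ for a suitable choice.
\end{proof}

\subsection{Bases of dimension 4}
For $m\neq0$, let $Y\to\CP^\infty$ be the sphere bundle of $L^m\oplus L^m\oplus L^m$. It is the Borel construction of the circle acting on $\sph^5$ by $z^m$, so it maps to $\CP^2$, with $x\mapsto mu$. The group $H^*(\CP^\infty,Y)$ is freely generated over $\ZZ[u]$ by the Thom class $\beta_0$, whose image is $m^3u^3$.

Suppose that virtual bundles $A,A'$ on $\CP^\infty$ restrict on $Y$ to bundles of rank $2$ with the same determinant. Let $N\to Y$ be the $\sph^3$-bundle of determinant preserving isometries between them, and form $G$ and $\xi$ as above. Restriction to a fiber $\sph^3$ shows that $c_2(\xi)$ is a generator. On $Y\cup_NY$ the class $G$ is a bundle of rank $2$, so its higher Chern classes lift to $H^*(\CP^\infty,Y)\oplus H^*(\CP^\infty,Y)$. Hence, for $i=3,4$,
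\begin{equation}\label{E:diff}
\big[c(A')(c(\xi)-1)\big]_{2i}=\frac{c_i(A)-c_i(A')}{m^3u^3}\,\beta_0 .
\end{equation}

A complex bundle $V$ of rank $2$ on $\CP^2$, with Chern classes $c_1,c_2\in\ZZ$, extends to a virtual bundle on $\CP^\infty$. We may take for $c_3$ any integer congruent to $c_1c_2$ modulo $2$. Let $V(j)$ be the pullback of such an extension by $u\mapsto mu$, tensored with $L^j$. Its total Chern class is $\sum_ic_i(mu)^i(1+ju)^{2-i}$, so
\begin{equation}\label{E:twist}
c_3(V(j))=c_3\,m^3u^3,\qquad c_4(V(j))=(mc_4-jc_3)\,m^3u^4 .
\end{equation}

\begin{proposition}\label{P:4}
Some closed manifold homotopy equivalent to $E$ has a submersion onto a $4$-manifold if and only if $E$ is not obstructed and $s$ is a cube modulo $r$.
\end{proposition}

\begin{proof}
Let $M\to X$ be such a submersion, with connected fibers. Then $X\simeq\CP^2$ and $X'\simeq\sph^5$. If $m=0$, the closed orientable $3$-manifold $F$ has fundamental group $\ZZ$, so its universal cover is homotopy equivalent to $\sph^2$. This cover is the homotopy fiber of a lift $M\to X'$. Hence $H^4(M)=0$ and $|r|=1$, and both conditions hold.

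Let $m>0$. Then $F'$ is simply connected, and $s\equiv(\pm m)^3\pmod r$ by Lemma \ref{L:lift}. It remains to show that $E$ is not obstructed. This is clear if $m=1$. If $m\geq2$, then $F$ is a lens space by geometrization. The inclusion of its isometry group into its diffeomorphism group is a homotopy equivalence (\cite{HKMR} for $m\geq3$, \cite{BK} for $m=2$). So the structure group reduces to the identity component of the isometry group.

For $m\geq3$ this component is a torus or $\U(2)/\ZZ_m$. A torus would give $P\simeq\sph^5\times\sph^3$, contradicting $\pi_4(P)=0$. The center of $\U(2)/\ZZ_m$ is a circle that acts freely on $F$, and hence on $M$. So $E$ is not obstructed, by Proposition \ref{P:6}.

For $m=2$ the group is $\SO(3)\times\SO(3)$. Thus $M$ is the bundle of oriented isometries between the projectivizations of two complex bundles $V,V'$ of rank $2$. Their first Chern classes have different parity, since otherwise $M$ would have a connected double cover. We may take them to be $1$ and $0$. Then $M$ is homotopy equivalent to the space $N$ defined by $A=V(-1)$ and $A'=V'(0)$. By \eqref{E:diff} and $\Sq^2x_3=x_5$, the number $c_3-c_3'$ is odd, so we can choose $c_3=1$ and $c_3'=0$. Now \eqref{E:diff} and \eqref{E:twist} give $\beta=\beta_0$, $t=8$ and $\lambda=-(2c_4+1-2c_4')$. Hence $\omega(E)=1$, and $E$ is not obstructed.

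Conversely, suppose that the two conditions and \eqref{E:sign} hold. Apply Lemma \ref{L:prime} to a cube root of $s$ to obtain $m$ with $m^3\equiv s\pmod r$. Choose an odd $\kappa$ with $\kappa^2\equiv4r\pmod{m^2}$. We may prescribe $\kappa$ modulo $3$, and if $3\nmid r$ we may also prescribe $m\not\equiv0$ modulo $3$. Put $j=(\kappa-m)/2$. Then
\[
r=j^2+jm+cm^2
\]
for an odd integer $c$, and $c\equiv r+1-\kappa^2\pmod3$.

Let $V$ have $c_1=1$ and $c_2=c$, and let $P_N$ be the unit sphere bundle of its pullback to $\sph^5$. Let the circle act by $z^m$ on $\sph^5$ and by $z^j$ on $V$. The action on $P_N$ is free, because $m$ is prime to $r$ and hence to $j$. The quotient $N$ is a smooth lens space bundle over $\CP^2$. Up to homotopy, it is the space defined by $A=V(j)$ and $A'=1\oplus L^\kappa$.

Choose $c_3=1$. Schwarzenberger's condition reads $2c_4\equiv c^2-4c-7\pmod{12}$. So $c_4$ is odd and $1-c_4\equiv c(c-1)\pmod3$. By \eqref{E:diff} and \eqref{E:twist}, $c_3(\xi)=\beta_0-\kappa u\alpha$. Therefore $\Sq^2x_3=x_5$, the manifold $N$ is admissible, and $\xi$ is adapted. The same formulas give its type:
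\[
\big(r,\ m^3-\kappa r,\ m(1-c_4)+3j,\ \kappa(j-mc_4)\big).
\]
Thus $t\equiv s\pmod r$, and in $\ZZ_2$ we have
\[
\omega(N)=j+\tfrac12m(m^2-r)-jr=\tfrac12(r-1)=\omega(E).
\]
If $3\mid r$, take $3\mid\kappa$, so that $3\mid\mu$. If $3\nmid r$, we can choose $\kappa$ so that $c\equiv2$, or so that $c\not\equiv2\pmod3$. Hence $\lambda\equiv mc(c-1)$ takes all three values modulo $3$ as $m,\kappa$ vary. Lemma \ref{L:rec} completes the proof.
\end{proof}

\subsection*{Proof of Theorem \ref{T:E}}
The space $W_{1,-1}$ fibers over $\sph^5$. Part (2), and the necessity in part (1), thus follow from Propositions \ref{P:rat}, \ref{P:25}, \ref{P:6} and \ref{P:4}. Every Eschenburg space has an almost free circle action \cite[Theorem A]{FZ}, whose orbits form a Riemannian foliation of codimension $6$.

For codimension $4$, observe that some row or column of the matrix $(k_i-l_j)$ has no zero entry. Otherwise $k$ and $l$ would have the same set of values and the same sum, so they would agree up to order and the action would not be free. The corresponding row or column of $g\in\SU(3)$ defines an equivariant bundle projection $\SU(3)\to\sph^5$, where the action on $\sph^5$ is almost free. The fibers of the induced map from $E$ to the orbifold $\sph^5/S^1$ form a Riemannian foliation of codimension $4$.\qed

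\section{Foliations and submersions in dimension 13}\label{S:B}

In this section $M\simeq B_q$, so $d\in\{4,8,9,12\}$. The first two propositions apply to foliations with closed leaves, and the last two to submersions. The idea of killing the characteristic classes of the leaf space by the vanishing of an integral $H^4$ is taken from \cite{LW}. The use of a linking form follows \cite{GR}.

\begin{proposition}\label{P:no4}
$M$ has no Riemannian foliation of codimension $4$.
\end{proposition}

\begin{proof}
Suppose that $d=4$, so that $m>0$. We first show that the rational $9$-sphere $\tilde F$ is a homotopy sphere. By Lemma \ref{L:lift} it is $2$-connected. Hence $\pi_4(\tilde F)\to H_4(\tilde F)$ is onto, and the same lemma gives $H_4(\tilde F)=0$.

Suppose that a prime $\ell$ divides the order of $H_3(\tilde F)$. Choose $\gamma\in\pi_3(\tilde F)$, a class $y\in H^3(\tilde F,\ZZ_\ell)$ with value $1$ on $\gamma$, and a nonzero $z\in H^4(\tilde F,\ZZ_\ell)$. Let $\theta$ be the Wang derivation, of degree $-3$, of the bundle over $\sph^4$ that Lemma \ref{L:lift} associates with $\gamma$. Then $\theta y=\pm1$ and $\theta z=0$, so $\theta(yz)=\pm z$. But $yz$ lies in $H^7(\tilde F,\ZZ_\ell)\cong H_2(\tilde F,\ZZ_\ell)=0$. This contradiction shows that $H_3(\tilde F)=0$, and so $\tilde F\simeq\sph^9$.

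It follows that $\pi_i(X')\cong\pi_i(P)$ for $3\leq i\leq8$. In particular \eqref{E:gamma} applies, and $H^4(X')=0$.

Let $Fr'\to X'$ be the pullback of the principal $\SO(4)$-bundle $Fr\times E\SO(4)\to X$. Up to homotopy, $Fr'$ is a circle bundle over $Fr$, hence a closed orientable $11$-manifold. The ring $H^*(\SO(4),\ZZ_3)$ is exterior on two classes of degree $3$. They transgress to the reductions of the Euler and Pontryagin classes, which vanish since $H^4(X')=0$. By the Leray-Hirsch theorem,
\[
H^*(Fr',\ZZ_3)\cong H^*(X',\ZZ_3)\otimes H^*(\SO(4),\ZZ_3).
\]
Hence $H^i(X',\ZZ_3)=0$ for $i>5$. Moreover $H^4(X',\ZZ_3)$ embeds in $H^{10}(Fr',\ZZ_3)\cong H_1(Fr',\ZZ_3)=0$. By \eqref{E:gamma}, the group $\Pi$ has no $3$-torsion.

Thus, localized at $3$, the space $X'$ is $4$-connected and has the homology of $\sph^5$. So $\pi_8(X')$ has $3$-torsion, as $\pi_8(\sph^5)=\ZZ_{24}$ does. This contradicts $\pi_8(X')\cong\pi_8(P)=0$.
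\end{proof}

\begin{proposition}\label{P:no9}
$M$ has no Riemannian foliation of codimension $9$. If $d=8$, then $m>0$.
\end{proposition}

\begin{proof}
In each of the cases to be excluded, we find a closed oriented $4$-manifold $Z\subset M$ with trivial normal bundle, signature $1$ and $\langle u^2,[Z]\rangle>0$. The signature theorem then gives $3=p\,\langle u^2,[Z]\rangle$. So $p\in\{1,3\}$, contradicting \eqref{E:p1}.

If $d=9$, then $F$ is a rational $\CP^2$ on which $u$ is rationally nonzero, and we take $Z=F$.

If $d=8$ and $m=0$, the rational homotopy of $F$ has rank one in degrees $1$, $2$ and $5$, and vanishes otherwise. The infinite cyclic cover $\bar F$ is nilpotent and finite dimensional, so $H^*(\bar F,\QQ)=\QQ[u]/(u^3)$. Let $Z\subset F$ be a hypersurface dual to a generator of $H^1(F)$. Its lift to $\bar F$ is nonzero in rational homology, so we can orient $Z$ with $\langle u^2,[Z]\rangle>0$. By a theorem of Novikov \cite{No}, the signature of $Z$ equals that of the form $(y,z)\mapsto\langle yz,[Z]\rangle$ on $H^2(\bar F,\QQ)$, which is $1$.
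\end{proof}

\begin{proposition}\label{P:no12}
$M$ has no submersion onto a $12$-manifold.
\end{proposition}

\begin{proof}
Otherwise $P$ is a principal $T^2$-bundle over a closed manifold $X$. Consider the spectral sequence of $P\to X\to BT^2$ with coefficients in $\ZZ_2$. The class $x_5$ transgresses to a cubic form $\phi\in\ZZ_2[x,y]$, which is nonzero because $r$ is odd. As $\Sq^2x_5=0$, the form $\phi$ divides $\Sq^2\phi$.

Put $\psi=x^2+xy+y^2$. If $\phi$ is one of the two irreducible cubics, then $\Sq^2\phi=\psi^2$, which is not a multiple of $\phi$. If $\phi$ is $\psi$ times a linear form, then $\psi$ must divide $\Sq^2\psi=xy(x+y)$, which is false. Hence $\phi$ is a product of linear forms, and so it divides $\Sq^4\phi$.

Therefore $x_9=\Sq^4x_5$ has zero transgression. Then $H^*(X,\ZZ_2)$ contains the infinite dimensional ring $\ZZ_2[x,y]/(\phi)$, which is impossible.
\end{proof}

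\begin{proposition}\label{P:8}
If $M\to X$ is a submersion onto an $8$-manifold with connected fiber $F$, then $X\simeq\CP^4$, $F\simeq\RP^5$ and $s\equiv\pm32\pmod r$.
\end{proposition}

\begin{proof}
By Proposition \ref{P:no9} we have $m>0$. By Lemma \ref{L:lift}, $\tilde F$ is a homotopy $5$-sphere. The abelian group $\Pi$ acts freely on it, so it is cyclic. The homotopy sequence gives $\pi_3(X')=\pi_4(X')=0$, and so $H_4(X')=\Gamma(\Pi)$ is finite cyclic. The linking form of the closed $9$-manifold $X'$ is nonsingular and skew-symmetric on this group, which therefore has order at most $2$. This forces $\Pi=0$.

Hence $X'\simeq\sph^9$ and $X\simeq\CP^4$, and $F'$ is a homotopy $5$-sphere, thus diffeomorphic to $\sph^5$. Since $F=F'/\ZZ_m$ and $s\equiv\pm m^5\pmod r$, it remains to prove that $m=2$.

Suppose that $m=1$. Then $M\to X$ is a spherical fibration with Euler class $\pm rx^3$. Let $U$ be its Thom class modulo $2$. From $\Sq^2x^3=x^4\neq0$ we get $\Sq^2U=xU$, and so $\Sq^2(x^3U)=0$. The coboundary $H^i(M,\ZZ_2)\to H^{i+1}(X,M;\ZZ_2)$ is an isomorphism for $i=11,13$. Hence $\Sq^2$ vanishes on $H^{11}(M,\ZZ_2)$, and $w_2(M)=0$. But $w_2(M)^2$ is the reduction of $p_1(M)$ modulo $2$, which is nonzero by \eqref{E:p1}.

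Suppose that $m\geq3$. A generator $g$ of $\ZZ_m$ acts on $P$ preserving the fibers of $P\to X'$. Let $T$ be the vertical tangent bundle of $P\to X'$. Consider the bundle over $P$ whose fiber at $z$ is the $5$-sphere through $z$ with the points $z$ and $gz$ removed. The fiberwise exponential map shows that it is fiber homotopy equivalent to the unit sphere bundle of $T$. It has the section $z\mapsto g^2z$. Therefore $T=V\oplus\RR$ for an oriented bundle $V$ of rank $4$.

The restriction of $V$ to $F'=\sph^5$ is an element of $\pi_5(B\SO(4))\cong\pi_4(\sph^3)\oplus\pi_4(\sph^3)$. Its composition with the generator of $\pi_8(\sph^5)$ vanishes, because $\pi_8(P)=0$. But $\pi_4(\sph^3)=\{0,\eta_3\}$, and $\eta_3\circ\nu_4\neq0$ in $\pi_7(\sph^3)$ by \cite[Chapter V]{To}. Hence $V$ is trivial on $F'$. This makes $\sph^5$ parallelizable, a contradiction.
\end{proof}

\subsection*{Proof of Theorem \ref{T:B}}
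The restrictions follow from Propositions \ref{P:rat} and \ref{P:no4}--\ref{P:8}. It remains to exhibit the two foliations of $B_q$.

The diagonal torus of $\SU(6)$ has dimension $5$, and its isotropy groups on $\SU(6)/\Sp(3)$ have dimension at most $3$. So it acts on $B_q$ without fixed points. A generic circle in it then acts almost freely, which gives codimension $12$.

Up to order and sign, $q\equiv(1,1,1,1,1,-1)\pmod4$ by \cite[Section 3]{FZ2}. Since $\sigma_1(q)=0$, some $j\leq5$ has $q_j\neq-q_6$, and then $q_i+q_j\neq0$ for all $i$. Move $q_j$ to the last position. The action on $\sph^9$ described in Section \ref{SS:top} is now almost free, and the fibers of $B_q\to\sph^9/S^1$ give codimension $8$.\qed

\subsection*{Proof of Corollary \ref{C}}
(1) The first assertion follows from Theorem \ref{T:E}, since a space homotopy equivalent to $W_{1,-1}$ has $|r|=1$ and is not obstructed. For the given parameters, $\gcd(k_1-l_i,k_2-l_j)=1$ whenever $i\neq j$, and no $k_i$ lies in $[-2,2]$. So the action is free and the quotient has positive curvature (see \cite[Section 1]{FZ}). We have $|r|=n(n+4)+12\equiv5\pmod{12}$ and $s=-4n(n+4)\equiv48\pmod r$. Thus $4\mid s$ and $\jac s{|r|}=\jac3{|r|}=-1$.

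(2) Reorder $q$ so that $q_6=1$. Then $r=-(2n^2+2n+1)$ and $s=-n(n+1)$, so $2s\equiv1\pmod r$. If $s\equiv\pm32$, then $r$ divides $63$ or $65$, and hence $n\leq2$. Conversely, take $q_6=-5$ for $n=1$ and $q_6=3$ for $n=2$. All the weights on $\sph^9$ are then $\pm2$, so $B_q\to\sph^9/S^1=\CP^4$ is a submersion.

(3) The odd vectors $q$ with $\sigma_1(q)=0$ form an affine lattice of rank $5$. Positive curvature holds on a nonempty open cone \cite[Section 1]{FZ2}. Freeness is a condition modulo $4$ together with the avoidance, modulo each odd prime, of $15$ subspaces of codimension $2$. Each of these conditions is satisfied by $(1,1,1,1,1,-5)$. By the usual sieve for coprime linear forms, the parameters under consideration have positive lower density.

The Segre cubic $\sigma_1=\sigma_3=0$ is absolutely irreducible. By the Lang-Weil estimate, modulo a large prime $\ell$ there are $(1+o(1))\ell^4$ vectors with $r=0$ and $s\neq0$. Since $s$ is homogeneous of degree $5$, at most $10$ vectors on each line through the origin have $s=\pm32$. So a proportion $(1+o(1))/\ell$ of the classes modulo $\ell$ is incompatible with $s\equiv\pm32\pmod r$. As $\sum1/\ell$ diverges, the solutions of this congruence have density zero, and Theorem \ref{T:B} applies.\qed

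\end{document}
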